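\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\Ham}{\mathcal H}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{\textbf{A short proof of the asymptotic expansion for conformal scalar curvature equations near isolated singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Du and Yang obtained a higher-order expansion, around a Fowler solution, for singular positive solutions of
$$
-\Delta u=K(x)u^{\frac{n+2}{n-2}}\qquad\text{in }B_1\setminus\{0\}
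$$
under flatness conditions on $K$. We give a short proof of their theorem. Translation by one period of the Fowler solution commutes with the linearized operator, and the form of the expansion follows from a linear recurrence. No term has to be constructed, and resonant exponents need no separate treatment. The proof also yields the explicit second-order term and the expansion for the Caffarelli--Kohn--Nirenberg equation.

\medskip
\noindent{\it Keywords}: scalar curvature equation, isolated singularity, Fowler solution, asymptotic expansion

\noindent{\it MSC (2020)}: 35J61; 35C20
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the behavior near the origin of $C^2$ solutions of
\begin{equation}\label{eq:u}
-\Delta u=K(x)u^{p},\quad u>0\qquad\text{in }B_1\setminus\{0\}\subset\R^n,
\end{equation}
where $n\ge3$, the function $K\in C^1(B_1)$ is positive, and
$$
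p=\frac{n+2}{n-2},\qquad a=\frac{n-2}{2}.
$$
Up to a dimensional constant, $K$ is the scalar curvature of the metric $u^{4/(n-2)}|dx|^2$. Singular metrics of this kind arise in the work of Schoen and Yau \cite{SY} on locally conformally flat manifolds. After multiplying $u$ by a constant, we assume throughout that $K(0)=1$.

For $K\equiv1$, Caffarelli, Gidas and Spruck \cite{CGS} showed that a solution with a non-removable singularity is asymptotic to a \emph{Fowler solution} $u_0(|x|)=|x|^{-a}\xi(-\ln|x|)$. Here $\xi$ is a positive periodic, possibly constant, solution of
\begin{equation}\label{eq:xi}
-\xi''+a^2\xi=\xi^p\qquad\text{in }\R.
\end{equation}
Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS} found the next term, and Han, Li and Li \cite{HLL} expanded $u$ to every order. Recently Han, Hung and Wu \cite{HHW} gave another proof of the latter result. Through a detailed study of the exponents they also showed that, for constant $K$, the series converges and contains no logarithms.

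For nonconstant $K$, the leading term was determined by Chen and Lin \cite{CL97,CL99} and by Taliaferro and Zhang \cite{TZ}. The latter use the following condition, in which $[\,\cdot\,]$ is the integer part and $c\ge0$ is some continuous function with $c(0)=0$.

\medskip
\noindent{\bf Hypothesis H.} $K\in C^{[a]}(B_1)$. If $a$ is not an integer, then $|\nabla^{[a]}K(x)-\nabla^{[a]}K(y)|\le c(|x-y|)\,|x-y|^{1/2}$ for $x,y\in B_1$. If $n\ge6$, then $|\nabla^jK(x)|\le c(|x|)\,|\nabla K(x)|^{\frac{a-j}{a-1}}$ for $x\in B_1$ and $2\le j\le[a]$.

\medskip
\noindent The alternative condition, from the work of Chen and Lin, is that for some $c_1,c_2>0$,
\begin{equation}\label{eq:CL}
c_1|x|^{a-1}\le|\nabla K(x)|\le c_2|x|^{a-1}\qquad\text{in }B_1\setminus\{0\}.
\end{equation}
We quote their results in the form in which they are used in \cite{DY}.

\begin{theoremA}[{\cite[Theorem 1.2]{CL99}, \cite[Theorem 2]{TZ}}]
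Let $u$ solve \eqref{eq:u} with a non-removable singularity. Suppose that $n\in\{3,4\}$, or that $\nabla K(0)\ne0$, or that $n\ge5$ and $K$ satisfies Hypothesis H or \eqref{eq:CL}. Then $u(x)=u_0(|x|)(1+o(1))$ as $x\to0$ for some Fowler solution $u_0$.
\end{theoremA}

To describe the higher terms, put $t=-\ln|x|$, $\theta=x/|x|$ and $v(t,\theta)=|x|^au(x)$, so that
\begin{equation}\label{eq:v}
-v_{tt}-\Delta_\theta v+a^2v=K(e^{-t}\theta)\,v^p\qquad\text{in }\R_+\times\Sp^{n-1}.
\end{equation}
Let $T$ be the period of $\xi$, with $T=2\pi/(a\sqrt{p-1})$ if $\xi$ is constant. From now on ``periodic'' means $T$-periodic. The linearized operator at $\xi$, and its restriction to spherical harmonics of degree $k$, are
$$
L=-\partial_t^2-\Delta_\theta+a^2-p\xi^{p-1},\qquad
L_k=-\frac{d^2}{dt^2}+\lambda_k+a^2-p\xi^{p-1},\qquad \lambda_k=k(k+n-2).
$$
Let $1=\rho_1<\rho_2<\cdots$ be the positive Floquet exponents of $L_1,L_2,\dots$ (Lemma \ref{lem:floquet}). The \emph{index set}
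$$
\I=\{1=\mu_1<\mu_2<\cdots\}
$$
consists of all nonempty finite sums of the $\rho_k$, with repetitions allowed. We call a function of $(t,\theta)$ \emph{admissible} if it is a finite sum of products $c(t)X(\theta)$, with $c$ smooth and periodic and $X$ a spherical harmonic. Such a function is bounded and smooth. The main theorem of Du and Yang \cite{DY} reads as follows.

\begin{theorem}\label{thm:main}
Let $u$ solve \eqref{eq:u} with a non-removable singularity.
\begin{enumerate}[label=\rm(\roman*)]
\item If $n\in\{3,4\}$ or $\nabla K(0)\neq0$, then for some Fowler solution $u_0$,
$$
u(x)=u_0(|x|)\bigl(1+O(-|x|\ln|x|)\bigr)\qquad\text{as }x\to0.
$$
\item If $n\ge5$, $\nabla K(0)=0$, and $K$ satisfies Hypothesis H or \eqref{eq:CL}, then for some Fowler solution $u_0$,
$$
u(x)=u_0(|x|)\Bigl(1+\sum_{i=1}^m\sum_{j=0}^{i-1}c_{ij}(x)|x|^{\mu_i}(-\ln|x|)^j+O\bigl(|x|^{\frac{n-2}2}(-\ln|x|)^m\bigr)\Bigr)\qquad\text{as }x\to0.
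$$
Here $m$ is the largest index with $\mu_m<\frac{n-2}2$, and each $c_{ij}(e^{-t}\theta)$ is admissible.
\end{enumerate}
\end{theorem}

As in \cite{DY}, Theorem A supplies the leading term, and everything beyond it comes from a statement on the cylinder. Below, $O(\cdot)$ and $o(\cdot)$ refer to $t\to\infty$, uniformly in $\theta$, and constants may depend on the solution. We write $\eta=a\xi-\xi'$.

\begin{theorem}\label{thm:cyl}
Let $K$ be continuous, with $K(x)=1+O(|x|^\beta)$ near $0$ for some $\beta\ge1$. Let $v\in C^2$ be a positive solution of \eqref{eq:v} with $v-\xi=o(1)$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\beta=1$, then $v=\xi+O(te^{-t})$.
\item If $\beta>1$, then $v=\xi+e^{-t}\eta Y+O(e^{-\gamma t})$ for some spherical harmonic $Y$ of degree $1$ and some $\gamma\in(1,2)$. Moreover, there are admissible functions $c_{ij}$, which vanish when $j>\mu_i-1$, such that
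\begin{equation}\label{eq:expansion}
v-\xi-\sum_{i=1}^m\sum_{j=0}^{i-1}c_{ij}(t,\theta)\,t^je^{-\mu_it}=
\begin{cases}
O(e^{-\beta t})&\text{if }\mu_m<\beta<\mu_{m+1},\\
O(t^me^{-\beta t})&\text{if }\beta=\mu_{m+1}.
\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

By continuity, these estimates then hold for all $t>1$. The statements in \cite{DY} ask only for bounded smooth coefficients. We record admissibility, which the construction there also produces, because otherwise the remainder could be absorbed into $c_{10}$.

The proof in \cite{DY} follows \cite{HLL}. It splits $\I$ into the exponents $\rho_k$ and their proper sums, and builds the expansion block by block from particular solutions of the equations $L_kh=f$. Nine cases are worked through when the two sets are disjoint, and further modifications handle resonances. The linear theory is imported from the appendix of \cite{HLL}, and the first decay rate from \cite{TZ}.

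Our proof rests on the shift
$$
(Sh)(t)=h(t+T),
$$
which commutes with $L_k$. A function is a finite sum of terms $c(t)t^je^{-\mu t}$ with periodic $c$ exactly when it is annihilated by a polynomial in $S$ with positive roots. If $P(S)$ annihilates $L_kh$ and $h$ decays, then $P(S)h$ is a decaying element of $\Ker L_k$, so one more linear factor annihilates $h$. A resonance is just a repeated root. We can therefore argue by induction on the size of the remainder, without listing or solving for any term. The single inequality $j\le\mu-1$ controls the powers of $t$. Apart from ODE theory and basic facts on spherical harmonics, the proof of Theorem \ref{thm:cyl} uses only the local maximum estimate for elliptic equations.

Several ingredients are borrowed. The weight $\omega$ of Section \ref{sec:prelim} comes from \cite{KMPS}, and the trace argument in Lemma \ref{lem:floquet} goes back to Lyapunov. High spherical modes are estimated together through their $L^2$ norm, as in \cite{HLL}. Lemma \ref{lem:decay} is a short version of the energy arguments of \cite{CGS,HLT}. Viewing Floquet solutions as generalized eigenfunctions of translations is classical \cite{Ku}. Our use of $P(S)$ is a discrete analogue of the description of polyhomogeneous functions by the operators $\prod(r\partial_r-\mu)$ \cite{Me}, and bootstrapping in a class of expansions closed under products is familiar from that setting \cite{Ma}.

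The explicit second-order term, obtained in \cite{DY} for $n\ge6$, follows quickly in all dimensions.

\begin{theorem}\label{thm:second}
In Theorem \ref{thm:cyl}, let $\beta>2$. Then $v=\xi+\xi_1+\xi_2+O(e^{-\gamma t})$ for some $\gamma\in(2,3)$, where
$$
\xi_1=e^{-t}\eta Y,\qquad \xi_2=-e^{-2t}\Bigl(\frac12\xi^pY^2+\frac14\eta\,\Delta_\theta(Y^2)\Bigr).
$$
\end{theorem}

Section \ref{sec:prelim} contains four elementary lemmas on $S$, $L_k$ and $L$. The three theorems are proved in Section \ref{sec:csc}. Section \ref{sec:ckn} carries the argument over to the anisotropic equation also treated in \cite{DY}. The appendix proves that $\rho_2>2$, which is needed only for Theorem \ref{thm:second}.

\section{Preliminaries}\label{sec:prelim}

The energy $\Ham(y,y')=\frac12y'^2-\frac{a^2}2y^2+\frac1{p+1}y^{p+1}$ has a constant value $\Ham_0$ along $\xi$. At a minimum point of $\xi$ we have $\xi'=0$ and $\xi^{p-1}\le a^2$. Hence $\Ham_0<0$, and so $|\xi'|<a\xi$ everywhere. In particular $\eta>0$. From \eqref{eq:xi}, $L_0\xi'=0$ and $a(p-1)=2$ we get
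\begin{equation}\label{eq:eta}
L_0\eta=-2\xi^p,\qquad \eta'+a\eta=\xi^p.
\end{equation}

Put $\omega=\xi^{(p+1)/2}$ and $b=2\omega'/\omega$, so that $|b|\le(p+1)a=n$. Eliminating $\xi''$ by \eqref{eq:xi} and $\xi'^2$ by the energy, we find
\begin{equation}\label{eq:W}
L_k\omega=W_k\omega,\qquad W_k=\lambda_k-\frac{(p-1)(p+3)}4a^2+\frac{p^2-1}2\,\frac{|\Ham_0|}{\xi^2}.
\end{equation}
Since $\frac14(p-1)(p+3)a^2=n-1=\lambda_1$, the numbers $w_k=\min W_k$ are positive for $k\ge1$, and they tend to infinity.

The first lemma is well known \cite{KMPS,MPU}. We include a proof.

\begin{lemma}\label{lem:floquet}
There are numbers $1=\rho_1<\rho_2<\cdots\to\infty$, a constant $\kappa$ and smooth periodic functions $q_k^\pm$ such that $\Ker L_k$ has the basis
$$
h_k^\pm=e^{\mp\rho_kt}q_k^\pm\quad\text{if }k\ge1,\qquad\qquad h_0^+=q_0^+,\quad h_0^-=q_0^-+\kappa tq_0^+\quad\text{if }k=0.
$$
One can take $h_1^+=e^{-t}\eta$. If $h\in\Ker L_k$ and $h=o(1)$, then $h$ is a multiple of $h_k^+$ when $k\ge1$, and $h=0$ when $k=0$.
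\end{lemma}

\begin{proof}
For $h=\omega y$, the equation $L_kh=0$ is the system $y'=\omega^{-2}z$, $z'=\omega^2W_ky$. Its period map represents $S$ on $\Ker L_k$ and has determinant $1$. Let $D_k$ be its trace. For $k\ge1$, every term in the Picard series of the period map has nonnegative entries that are nondecreasing in $k$. The terms of order $0$ and $2$ contribute
$$
2+\int_0^T\omega^{-2}\,dt\int_0^T\omega^2W_k\,dt
$$
to the trace. Hence $2<D_1<D_2<\cdots\to\infty$. Write $D_k=2\cosh(\rho_kT)$ with $\rho_k>0$, and let $h_k^\pm$ be eigenvectors of $S$ with eigenvalues $e^{\mp\rho_kT}$. By \eqref{eq:eta},
$$
L_1(e^{-t}\eta)=e^{-t}\bigl(L_0\eta+2(\eta'+a\eta)\bigr)=0,
$$
so $\rho_1=1$.

The space $\Ker L_0$ contains a nonzero periodic function $h_0^+$, namely $\xi'$, or $\cos(2\pi t/T)$ if $\xi$ is constant. As the determinant is $1$, a second basis element satisfies $Sh_0^-=h_0^-+\kappa Th_0^+$ for some $\kappa$. Thus $h_0^--\kappa th_0^+$ is periodic. The last assertion is read off from the bases.
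\end{proof}

\begin{lemma}\label{lem:ode}
Let $k\ge0$, $\gamma>0$ and $\rho_0=0$, and let $g=O(e^{-\gamma t})$ be continuous on $[1,\infty)$. Then $L_kr=g$ has a solution with $r=O(e^{-\gamma t})$ if $\gamma\neq\rho_k$, and with $r=O(te^{-\gamma t})$ if $\gamma=\rho_k$.
\end{lemma}

\begin{proof}
Scale $h^\pm=h_k^\pm$ so that $h^+(h^-)'-(h^+)'h^-=1$. If $\gamma>\rho_k$, take
$$
r(t)=\int_t^\infty\bigl(h^-(t)h^+(s)-h^+(t)h^-(s)\bigr)g(s)\,ds.
$$
The kernel is bounded by $C(1+s-t)e^{\rho_k(s-t)}$, also when $k=0$. If $\gamma\le\rho_k$, take
$$
r(t)=h^+(t)\int_1^th^-g\,ds+h^-(t)\int_t^\infty h^+g\,ds.
$$
In both cases the bound on $r$ follows by integration.
\end{proof}

\begin{lemma}\label{lem:rec}
Let $P(z)=\prod_{i=1}^N(z-e^{-\sigma_iT})^{m_i}$ with distinct real $\sigma_i$. A function $h\in C^\infty(\R)$ satisfies $P(S)h=0$ if and only if it is a sum of terms $c(t)t^je^{-\sigma_it}$ with $0\le j<m_i$ and $c$ smooth and periodic.
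\end{lemma}

\begin{proof}
The factors are coprime, so $\Ker P(S)$ is the sum of their kernels. After multiplying by $e^{\sigma_it}$ it is enough to consider $(S-1)^m$. This operator annihilates $c(t)t^j$ for $j<m$. Conversely, if $(S-1)^mh=0$, then $c=(S-1)^{m-1}h$ is smooth and periodic, and $(S-1)^{m-1}$ annihilates $h-c\,t^{m-1}/((m-1)!\,T^{m-1})$. Induct on $m$.
\end{proof}

Write $\|\psi\|=\|\psi(t,\cdot)\|_{L^2(\Sp^{n-1})}$. The next lemma will be applied with $k=1$ to start the decay, and with $k$ large to discard the high modes.

\begin{lemma}\label{lem:tail}
Let $k\ge1$ and $\gamma>0$ satisfy $4\gamma^2+2n\gamma<w_k$. Let $\psi$ be a bounded $C^2$ function, orthogonal for each $t$ to the spherical harmonics of degree less than $k$. If $\|L\psi\|\le\frac14w_k\|\psi\|+Ce^{-\gamma t}$ for $t\ge t_0$, then $\|\psi\|=O(e^{-\gamma t})$.
\end{lemma}

\begin{proof}
Let $z=\psi/\omega$ and $y=\|z\|^2$. By \eqref{eq:W}, $z_{tt}+bz_t=-\Delta_\theta z+W_0z-\omega^{-1}L\psi$. Since $\langle z,-\Delta_\theta z\rangle\ge\lambda_ky$, we obtain
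$$
y''+by'\ge2\langle z,z_{tt}+bz_t\rangle\ge2w_ky-2\sqrt y\,\bigl(\tfrac14w_k\sqrt y+C'e^{-\gamma t}\bigr)\ge w_ky-C''e^{-2\gamma t}.
$$
Put $\mathcal D=\frac{d^2}{dt^2}+b\frac d{dt}-w_k$ and $\delta=w_k-4\gamma^2-2n\gamma>0$. Then $\mathcal De^{\pm2\gamma t}\le-\delta e^{\pm2\gamma t}$. Fix $A$ large. For every $\tau>0$, the function $\tilde y=y-Ae^{-2\gamma t}-\tau e^{2\gamma t}$ satisfies $\mathcal D\tilde y>0$, and is negative at $t_0$ and near infinity. It cannot have a positive maximum, so $\tilde y\le0$. Let $\tau\to0$.
\end{proof}

To pass from $L^2$ bounds to pointwise bounds we use the local maximum estimate \cite[Theorem 9.20]{GT}. If $\psi\in C^2$ satisfies $|L\psi|\le C_0|\psi|+M$ on $[t-1,t+1]\times\Sp^{n-1}$, then
\begin{equation}\label{eq:local}
\max_\theta|\psi(t,\theta)|\le C\Bigl(\max_{[t-1,t+1]}\|\psi\|+M\Bigr),
\end{equation}
where $C$ depends only on $n$, $\xi$ and $C_0$.

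\section{Conformal scalar curvature equation}\label{sec:csc}

Under the assumptions of Theorem \ref{thm:cyl}, the function $\varphi=v-\xi=o(1)$ satisfies
\begin{equation}\label{eq:phi}
L\varphi=F(\varphi)+O(e^{-\beta t}),\qquad F(s)=(\xi+s)^p-\xi^p-p\xi^{p-1}s.
\end{equation}
For $|s_1|,|s_2|\le\frac12\min\xi$ we have
\begin{equation}\label{eq:F}
|F(s_1)-F(s_2)|\le C(|s_1|+|s_2|)\,|s_1-s_2|.
\end{equation}

\subsection{Exponential decay}

\begin{lemma}\label{lem:decay}
There is $\varepsilon\in(0,1)$ such that $\varphi=O(e^{-\varepsilon t})$.
\end{lemma}

\begin{proof}
A bar denotes the average over $\Sp^{n-1}$. Let $\psi=\varphi-\bar\varphi=v-\bar v$. The average is the best constant approximation in $L^2$, so \eqref{eq:phi} and \eqref{eq:F} give
$$
\|L\psi\|\le\|F(\varphi)-F(\bar\varphi)\|+Ce^{-\beta t}\le o(1)\|\psi\|+Ce^{-\beta t}.
$$
By Lemma \ref{lem:tail} with $k=1$, $\|\psi\|=O(e^{-2\varepsilon t})$ for some $\varepsilon\in(0,\frac12)$. Averaging \eqref{eq:v} now gives
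\begin{equation}\label{eq:avg}
\bar v''=a^2\bar v-\bar v^p+O(e^{-2\varepsilon t}).
\end{equation}
Thus $\bar\varphi''=o(1)$, which together with $\bar\varphi=o(1)$ implies $\bar\varphi'=o(1)$. Put $Z=(\bar v,\bar v')$ and $\Xi=(\xi,\xi')$, so that $Z-\Xi=o(1)$. By \eqref{eq:avg}, $\frac d{dt}\Ham(Z)=O(e^{-2\varepsilon t})$, and hence $\Ham(Z)-\Ham_0=O(e^{-2\varepsilon t})$.

The orbit $\Gamma=\Xi(\R)$ is either a closed curve on which $\nabla\Ham\ne0$, or a nondegenerate minimum point of $\Ham$. In both cases $\operatorname{dist}(\cdot,\Gamma)^2\le C|\Ham-\Ham_0|$ near $\Gamma$. So for each large $t$ there is $s$ with $|Z(t)-\Xi(s)|\le Ce^{-\varepsilon t}$. Gronwall's inequality over one period, applied to \eqref{eq:avg} and \eqref{eq:xi}, gives $|Z(t+T)-\Xi(s+T)|\le Ce^{-\varepsilon t}$. Since $\Xi(s+T)=\Xi(s)$, it follows that $(1-S)\bar\varphi=(1-S)\bar v=O(e^{-\varepsilon t})$. Therefore
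$$
\bar\varphi=\sum_{N\ge0}S^N(1-S)\bar\varphi=O(e^{-\varepsilon t}).
$$
We have shown that $\|\varphi\|=O(e^{-\varepsilon t})$. As $|L\varphi|\le C|\varphi|+Ce^{-\beta t}$, the lemma follows from \eqref{eq:local}.
\end{proof}

\subsection{Asymptotic expansion}

For $d=1,2$, let $\E_d$ be the space of finite sums of terms
$$
c(t,\theta)\,t^je^{-\mu t},\qquad c\text{ admissible},\quad\mu\in\I,\quad 0\le j\le\mu-d.
$$
Spherical harmonics span the restrictions of polynomials to the sphere, so admissible functions form an algebra. The set $\I$ is closed under addition. Hence
\begin{equation}\label{eq:algebra}
\E_1\cdot\E_1\subset\E_2\subset\E_1,\qquad\text{and}\qquad E=O(e^{-t})\quad\text{for every }E\in\E_1.
\end{equation}
The following proposition is the heart of the proof.

\begin{proposition}\label{prop:linear}
Let $f\in\E_2$ and $\gamma>0$. Suppose that $\phi\in C^2([1,\infty)\times\Sp^{n-1})$ satisfies $\phi=o(1)$ and $L\phi=f+O(e^{-\gamma t})$. Then there is $E\in\E_1$ such that
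$$
\phi-E=
\begin{cases}
O(e^{-\gamma t})&\text{if }\gamma\notin\{\rho_k\},\\
O(te^{-\gamma t})&\text{if }\gamma\in\{\rho_k\}.
\end{cases}
$$
If $f=0$, then $E$ is a finite sum $\sum_{k\ge1}h_k^+Y_k$, with $Y_k$ a spherical harmonic of degree $k$.
\end{proposition}

\begin{proof}
Choose $N\ge1$ so large that $f$ involves only harmonics of degree less than $N$, and $w_N>4\gamma^2+2n\gamma$. Write
$$
\phi=\sum_X\phi_X(t)X(\theta)+\psi,
$$
where $X$ runs through an orthonormal basis of the harmonics of degree less than $N$, and $\psi$ is orthogonal to them. Then $\|L\psi\|=O(e^{-\gamma t})$, so $\|\psi\|=O(e^{-\gamma t})$ by Lemma \ref{lem:tail}.

Fix $X$, of degree $k$, and let $f_X=\langle f,X\rangle$. Then $L_k\phi_X=f_X+O(e^{-\gamma t})$. Lemma \ref{lem:ode} lets us write $\phi_X=h_X+r_X$, where $r_X$ obeys the bound claimed for $\phi-E$ and
$$
L_kh_X=f_X,\qquad h_X=o(1).
$$
As a solution of this ODE, $h_X$ extends smoothly to $\R$. Since $f\in\E_2$, Lemma \ref{lem:rec} shows that $P(S)f_X=0$ for
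$$
P(z)=\prod_{\mu\in\I,\ \mu\le M}\bigl(z-e^{-\mu T}\bigr)^{[\mu]-1},
$$
provided $M$ is large. Now $S$ commutes with $L_k$, so $P(S)h_X$ lies in $\Ker L_k$, and it tends to zero. By Lemma \ref{lem:floquet},
$$
P(S)h_X=0\quad\text{if }k=0,\qquad\qquad\bigl(S-e^{-\rho_kT}\bigr)P(S)h_X=0\quad\text{if }k\ge1.
$$
In either case $h_X$ is annihilated by a polynomial in $S$ whose roots are numbers $e^{-\mu T}$ with $\mu\in\I$, each of multiplicity at most $[\mu]$. By Lemma \ref{lem:rec}, $h_XX\in\E_1$.

Set $E=\sum_Xh_XX$. Then $\phi-E=\psi+\sum_Xr_XX$ obeys the claimed bound in $L^2(\Sp^{n-1})$. Also $LE=f$, so $L(\phi-E)=O(e^{-\gamma t})$, and \eqref{eq:local} gives the pointwise bound. If $f=0$, each $h_X$ is itself a decaying element of $\Ker L_k$, and Lemma \ref{lem:floquet} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
Let $\varepsilon$ be as in Lemma \ref{lem:decay}. Suppose that
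\begin{equation}\label{eq:induct}
\varphi=E+O(e^{-\gamma t})\qquad\text{for some }E\in\E_1.
\end{equation}
This holds for $\gamma=\varepsilon$ with $E=0$. Both $\varphi$ and $E$ are $O(e^{-\varepsilon t})$, so $F(\varphi)-F(E)=O(e^{-(\gamma+\varepsilon)t})$ by \eqref{eq:F}. By Taylor's formula and \eqref{eq:algebra},
$$
F(E)=f+O(e^{-\beta t}),\qquad f=\sum_{i=2}^{[\beta]+1}\binom pi\xi^{p-i}E^i\in\E_2.
$$
Hence \eqref{eq:phi} becomes
$$
L\varphi=f+O(e^{-\gamma't}),\qquad\gamma'=\min\{\gamma+\varepsilon,\beta\}.
$$
If $\gamma+\varepsilon<\beta$, Proposition \ref{prop:linear} gives \eqref{eq:induct} with $\gamma+\varepsilon/2$ in place of $\gamma$. After finitely many steps we have $\gamma'=\beta$. The proposition then gives $E\in\E_1$ with
\begin{equation}\label{eq:final}
\varphi-E=O(e^{-\beta t})\quad\text{if }\beta\notin\{\rho_k\},\qquad\qquad\varphi-E=O(te^{-\beta t})\quad\text{if }\beta\in\{\rho_k\}.
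\end{equation}

Since $E=O(e^{-t})$, this proves (i). Let $\beta>1$, and let $\mu_m<\beta\le\mu_{m+1}$. The set $\I$ contains every positive integer, so $[\mu_i]\le i$. Every term $c_{ij}t^je^{-\mu_it}$ of $E$ therefore has $j\le[\mu_i]-1\le i-1$. The terms with $i>m$ are $O(e^{-\beta t})$ if $\beta<\mu_{m+1}$, and $O(t^me^{-\beta t})$ if $\beta=\mu_{m+1}$. Together with \eqref{eq:final}, this is \eqref{eq:expansion}.

Finally, \eqref{eq:final} shows that $\varphi=O(e^{-t})$ when $\beta>1$. Thus $L\varphi=O(e^{-\gamma t})$ for $1<\gamma<\min\{2,\beta,\rho_2\}$, and Proposition \ref{prop:linear} with $f=0$ gives $\varphi=e^{-t}\eta Y+O(e^{-\gamma t})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Write $Y^2=Y_0+Y_2$, with $Y_k$ a spherical harmonic of degree $k$. Then $\Delta_\theta(Y^2)=-2nY_2$, so $\xi_2=\frac12e^{-2t}\bigl((n\eta-\xi^p)Y_2-\xi^pY_0\bigr)$. By the identities \eqref{eq:identities} in the appendix, $L\xi_2=\binom p2\xi^{p-2}\xi_1^2$.

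Theorem \ref{thm:cyl} gives $\varphi=\xi_1+O(e^{-\gamma_1t})$ with $\gamma_1\in(1,2)$, so $F(\varphi)=L\xi_2+O(e^{-(1+\gamma_1)t})$. By Lemma \ref{lem:rho2} we can choose $\gamma$ with $2<\gamma<\min\{1+\gamma_1,\beta,\rho_2\}$. Then $\phi=\varphi-\xi_1-\xi_2$ satisfies $L\phi=O(e^{-\gamma t})$, and Proposition \ref{prop:linear} gives $\phi=e^{-t}\eta\widetilde Y+O(e^{-\gamma t})$. Since $\phi=O(e^{-\gamma_1t})$, we have $\widetilde Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem A, $v-\xi=o(1)$ for some positive periodic solution $\xi$ of \eqref{eq:xi}. In case (i), $K\in C^1$ gives $K=1+O(|x|)$, so Theorem \ref{thm:cyl}(i) applies.

In case (ii) we have $K=1+O(|x|^a)$. Under \eqref{eq:CL} this follows by integration. Under Hypothesis H it follows from Taylor's formula, because $\nabla^jK(0)=0$ for $1\le j\le[a]$. So Theorem \ref{thm:cyl}(ii) applies with $\beta=a>1$ and $\mu_m<a\le\mu_{m+1}$.

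In both cases it remains to divide by $\xi$, which preserves admissibility, and to put $t=-\ln|x|$.
\end{proof}

\section{Anisotropic elliptic equation}\label{sec:ckn}

The Euler--Lagrange equation of the Caffarelli--Kohn--Nirenberg inequality is
$$
-\operatorname{div}(|x|^{-2\alpha}\nabla u)=|x|^{-\sigma(p+1)}u^p,\qquad p+1=\frac{2n}{n-2+2(\sigma-\alpha)},
$$
and we consider the range $0\le\alpha<\frac{n-2}2$, $\alpha\le\sigma<\alpha+1$. With $a=\frac{n-2}2-\alpha$, the function $v=|x|^au$ solves \eqref{eq:v} with $K\equiv1$, where now
\begin{equation}\label{eq:range}
0<a\le\frac{n-2}2,\qquad1<p\le\frac{n+2}{n-2}.
\end{equation}
Hsia, Lin and Wang \cite{HLW} proved that singular solutions approach a periodic solution of \eqref{eq:xi}. The following expansion is from \cite{DY}; the case $\sigma=\alpha$ is due to Guo, Li and Wan \cite{GLW}. The numbers $T$, $\rho_k$ and $\mu_i$ are defined as before, but $\mu_1=\rho_1$ need not equal $1$.

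\begin{theorem}
Assume \eqref{eq:range}. Let $v$ be a positive solution of \eqref{eq:v} with $K\equiv1$, and let $v-\xi=o(1)$. Then for every $m\ge1$ there are admissible $c_{ij}$ such that
$$
v=\xi+\sum_{i=1}^m\sum_{j=0}^{i-1}c_{ij}(t,\theta)\,t^je^{-\mu_it}+O(t^me^{-\mu_{m+1}t}).
$$
\end{theorem}

\begin{proof}
Formula \eqref{eq:W} holds for all such $a$ and $p$, and \eqref{eq:range} gives $\frac14(p-1)(p+3)a^2\le n-1$ and $(p+1)a\le n$. So the lemmas of Section \ref{sec:prelim} and Lemma \ref{lem:decay} remain valid, except for the values of $\rho_1$ and $h_1^+$. Define $\E_d$ by the condition $j\le\mu/\rho_1-d$, and use the exponents $[\mu/\rho_1]-1$ in $P$. The proof of Proposition \ref{prop:linear} is then unchanged, and \eqref{eq:algebra} holds with $e^{-\rho_1t}$ in place of $e^{-t}$.

Take $\varepsilon<\rho_1$ and any $\beta>\max\{1,\mu_{m+1}\}$, and expand $F(E)$ to order $[\beta/\rho_1]+1$. The same induction gives \eqref{eq:final}. Since $\I$ contains all positive multiples of $\rho_1$, we have $[\mu_i/\rho_1]\le i$, and the result follows by discarding the terms with $i>m$.
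\end{proof}

\appendix

\section{Appendix: a lower bound for \texorpdfstring{$\rho_2$}{the second exponent}}

We return to $a=\frac{n-2}2$ and $p=\frac{n+2}{n-2}$. The next lemma is proved in \cite{DY} for $n\ge6$. We claim no priority for the general case, and refer to \cite{HHW} for a thorough study of the exponents. Our comparison function is the degree-two part of the term $\xi_2$ found in \cite{DY}.

\begin{lemma}\label{lem:rho2}
For every $n\ge3$ we have $\rho_2>2$.
\end{lemma}

\begin{proof}
We have $L_k(e^{-2t}y)=e^{-2t}\bigl(L_0y+4y'+(\lambda_k-4)y\bigr)$. By \eqref{eq:eta}, $L_2(e^{-2t}\eta)=2e^{-2t}\xi^p$, and by \eqref{eq:xi}, $L_0(\xi^p)=-2a\xi^p-p(p-1)\xi^{p-2}\xi'^2$. Put $h=\frac12e^{-2t}(n\eta-\xi^p)$. Using $a(p-1)=2$ and $L_2=L_0+2n$, we obtain
\begin{equation}\label{eq:identities}
L_0\Bigl(-\frac12e^{-2t}\xi^p\Bigr)=L_2h=\binom p2\xi^{p-2}\eta^2e^{-2t}>0.
\end{equation}
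Since $\Ham_0<0$, we have $\xi^{p+1}<\frac{p+1}2\eta(a\xi+\xi')<n\eta\xi$. Hence $h>0$.

The quotient $z=h_2^+/h$ satisfies
$$
(h^2zz')'=h^2z'^2+z^2hL_2h>0,\qquad h^2zz'=O(e^{-2\rho_2t}).
$$
Thus $zz'<0$, and $z^2$ is strictly decreasing. As $Sz=e^{(2-\rho_2)T}z$, this forces $\rho_2>2$.
\end{proof}

\end{document}
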